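\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calT}{\mathcal T}
\newcommand{\kZ}{\tfrac1k\ZZ}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\str}{\Omega^k\mathcal M_g(\mu)}

\begin{document}
\title{Connected components of the marked strata of $k$-differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-differential assigns a winding number to every simple closed curve that avoids its singularities. For $k\geq2$ and genus at least three, we show that these numbers classify the primitive non-hyperelliptic components of the strata of $k$-differentials over Teichm\"uller space, outside an explicit finite list of strata. This refines the classification over moduli space due to Chen--Gendron and Apisa--Aygun, and it determines the monodromy group of each such component. In genus at least four the list consists of the five sporadic strata of quadratic differentials, for which the statement is false. The proof combines multi-scale $k$-differentials with connectivity results for graphs of curves with prescribed winding numbers.
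\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k\geq 2$ and let $\mu=(m_1,\dots,m_n)$ be a tuple of nonzero integers with sum $k(2g-2)$. We write $\str$ for the stratum of $k$-differentials of genus $g$ with zeros and poles of orders $\mu$. Its connected components are now known. After the work of Kontsevich--Zorich \cite{KZ} and Boissy \cite{Boi} on abelian differentials and of Lanneau \cite{Lan} on quadratic differentials of finite area, Chen and Gendron \cite{CG} determined the hyperelliptic components for all $k$, introduced a parity invariant, and treated quadratic differentials with arbitrary poles. Apisa and Aygun \cite{AA} recently completed the classification. Apart from a few sporadic strata, in genus $g\geq3$ there are at most two primitive non-hyperelliptic components, and they are told apart by an Arf invariant.

In this paper we study the finer problem in which the surfaces carry a marking. Its solution describes the components of every cover of a stratum pulled back from the moduli space of pointed curves. For holomorphic abelian differentials of genus $g\geq5$ it was solved by Calderon and Salter \cite{CS21,CS23}, following \cite{Cal}; see also \cite{Ham}. For $k=2$ there are results on special signatures by Walker \cite{Wal} and Qiu \cite{Qiu}. We know of no general result for any $k\geq 2$.

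Fix a closed oriented surface $S$ of genus $g$ and points $P=\{p_1,\dots,p_n\}$ on it. The \emph{marked stratum} $\calT(\mu)$ is the locus in the Teichm\"uller space of $(S,P)$ where $\sum m_ip_i$ is the divisor of a $k$-differential. A \emph{$k$-framing} of type $\mu$ is a homotopy class of nowhere vanishing continuous sections of $(T^*S)^{\otimes k}$ over $S\setminus P$ with order $m_i$ at $p_i$. It is \emph{primitive} if it is not a power of a framing of lower order. Every point of $\calT(\mu)$ determines a $k$-framing, so
$$\calT(\mu)=\bigsqcup_{\varphi}F(\varphi),$$
where $F(\varphi)$ is the open and closed subset on which the framing is $\varphi$.

We call $(k,\mu)$ \emph{exceptional} in the following cases, which comprise $52$ strata:
\begin{itemize}
\item[(E1)] $k=2$ and $\mu$ is one of $(9,-1)$, $(6,3,-1)$, $(3,3,3,-1)$, $(12)$, $(9,3)$, $(6,6)$, $(6,3,3)$, $(3,3,3,3)$;
\item[(E2)] $g=3$, all $m_i$ are positive, and either $k=2$, or $k\in\{3,6\}$ and all $m_i$ are divisible by $2k/3$.
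\end{itemize}
Our main result says that the framing is a complete invariant.

\begin{thm}\label{thm:main}
Let $k\geq2$ and $g\geq3$, and suppose that $(k,\mu)$ is not exceptional. Then for every primitive $k$-framing $\varphi$ of type $\mu$, the space $F(\varphi)$ has exactly one non-hyperelliptic connected component.
\end{thm}

Next let $\Mod_\mu$ be the group of mapping classes of $(S,P)$ that permute only points of the same order. The quotient $\calT(\mu)/\Mod_\mu$ is the projectivized stratum. The orbifold fundamental group of a component therefore has a monodromy representation in $\Mod_\mu$.

\begin{thm}\label{thm:mono}
Under the same assumptions, the monodromy group of any primitive non-hyperelliptic component of $\str$ is the full stabilizer in $\Mod_\mu$ of its $k$-framing. In particular, these stabilizers are finitely generated.
\end{thm}

Some exceptions are unavoidable.

\begin{prop}\label{prop:sharp}
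The conclusion of Theorem~\ref{thm:main} fails for the eight strata in {\rm (E1)}, and for $k=3$ and $\mu=(12)$, $(8,4)$, $(4,4,4)$.
\end{prop}

Thus for $g\geq4$ we know exactly when the conclusion of Theorem~\ref{thm:main} holds. We do not decide the other $41$ strata in (E2), and we do not treat $g\leq2$ or $k=1$.

The main step is to construct a component $\calC(\varphi)$ of $F(\varphi)$ that depends on $\varphi$ alone (Theorem~\ref{thm:canonical}). We pinch $g-1$ curves of small winding number together with one further curve, so that the surface degenerates to a sphere and a torus. The marked strata of both pieces are connected, and we show that the component obtained by smoothing does not depend on the curves. This construction uses neither the classification of components nor generators for the stabilizer of $\varphi$. The classification in \cite{AA} is then used to see that $F(\varphi)$ has no other non-hyperelliptic component.

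\subsection*{Applications}
For any subgroup $\Gamma\subset\Mod_\mu$, Theorem~\ref{thm:main} identifies the primitive non-hyperelliptic components of $\calT(\mu)/\Gamma$ with the $\Gamma$-orbits of primitive $k$-framings. This covers all level structures. When only the closed surface $S$ is marked, we obtain the following count.

\begin{cor}\label{cor:count}
Under the assumptions of Theorem~\ref{thm:main}, let $r=\gcd(m_1,\dots,m_n)$. The stratum of $k$-differentials of type $\mu$ over the Teichm\"uller space of the closed surface $S$ has exactly
$$r^{2g}\prod_{d\mid\gcd(r,k),\ d\ \mathrm{prime}}\left(1-d^{-2g}\right)$$
primitive non-hyperelliptic connected components.
\end{cor}

For $k=2$, Walker \cite{Wal} studied this number when there are at least $g$ simple zeros, and when all orders are even and there are at least $g$ double zeros.

\subsection*{Organization}
Section~\ref{sec:framings} recalls winding numbers and gives a marked version of the smoothing principle of \cite{CG}. Section~\ref{sec:genusone} treats genus one. In Section~\ref{sec:graphs} we prove that certain graphs of curves are connected. In Section~\ref{sec:canonical} we construct $\calC(\varphi)$, and in Section~\ref{sec:proofs} we deduce the results stated above.

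\subsection*{Notations}
Curves are simple, closed and disjoint from the marked points, and they are considered up to isotopy. The Dehn twist about $c$ is $T_c$. Two curves are \emph{dual} if they meet exactly once, and \emph{compatible} if they are disjoint and their union does not separate. A \emph{handle} is a one-holed torus without marked points. The \emph{weight} of a marked point $p$ of order $m$ is $\alpha_p=m/k$. Zeros and poles are the marked points of positive and negative weight.

\section{Framings and multi-scale $k$-differentials}\label{sec:framings}

In this section we collect the facts about winding numbers that we need, and explain how a degeneration selects a component of $F(\varphi)$.

\subsection{Winding numbers}
A \emph{framed surface} $\Sigma$ is a closed connected oriented surface with marked points and a $k$-framing $\varphi$. For an oriented curve $\gamma$, evaluate a section representing $\varphi$ on the tangent vector of $\gamma$. The total variation of the argument, divided by $2\pi k$, is the \emph{winding number} $\varphi(\gamma)\in\kZ$. Framings with given weights form a torsor under $H^1(\Sigma,\ZZ)$. They are therefore determined by their winding numbers along a homology basis, and these numbers are arbitrary.

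We have $\varphi(-\gamma)=-\varphi(\gamma)$ and the standard formulas
\begin{align}
\varphi(T_cb)&=\varphi(b)+\langle b,c\rangle\,\varphi(c),\label{eq:twist}\\
\varphi(\partial Y)&=\chi(Y)+\sum_{p\in Y}\alpha_p,\label{eq:coh}
\end{align}
see \cite{HJ} and \cite[Section 2]{CS23}. Here $Y$ is a compact subsurface, and $\varphi(\partial Y)$ is the sum over its boundary curves, oriented with $Y$ on their left. The reduction of $\varphi$ modulo $\ZZ$ is a homomorphism from the first homology of the punctured surface to $\kZ/\ZZ$. It is surjective if and only if $\varphi$ is primitive.

We record three consequences.
\begin{itemize}
\item[(W1)] Pushing a marked point $p$ around a simple loop that meets $b$ once changes $\varphi(b)$ by $\pm\alpha_p$. The sign depends on the direction of the push.
\item[(W2)] The band sum of disjoint oriented curves $b,c$ along an arc joining their left sides has winding number $\varphi(b)+\varphi(c)+1$.
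\item[(W3)] On the nonseparating curves of a handle, $\varphi$ is a linear function of the homology class. In particular, one of these curves has winding number zero.
\end{itemize}

Let $x$ be an oriented curve with $\varphi(x)=\theta$. Cut along $x$ and collapse the two boundary circles. This creates a marked point $x^+$ of weight $\theta-1$ on the right of $x$, and a marked point $x^-$ of weight $-\theta-1$ on its left. We denote the result by $\Sigma_x$, and use the same notation for several disjoint curves. Each of its components is a framed surface.

For a framed surface $\Sigma$, let $F(\Sigma)$ be the locus in its Teichm\"uller space of $k$-differentials inducing the given framing. In genus zero this is the whole Teichm\"uller space.

\subsection{Towers}

\begin{df}
Consider a multicurve in $(S,P)$ whose curves have nonzero winding numbers, and orient them so that these numbers are positive. Let $Y_1,\dots,Y_N$ be the framed surfaces obtained by cutting along it. We say that $(Y_1,\dots,Y_N)$ is a \emph{tower} if the following hold:
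\begin{itemize}
\item[(i)] For each curve $x$ we have $x^+\in Y_i$ and $x^-\in Y_j$ with $i<j$, and consecutive pieces are adjacent.
\item[(ii)] The piece $Y_1$ has a marked point of non-integral weight.
\item[(iii)] Each $F(Y_i)$ is nonempty and connected.
\end{itemize}
\end{df}

\begin{lm}\label{lm:tower}
Every tower determines a connected component $\calC(Y_1,\dots,Y_N)$ of $F(\varphi)$, equivariantly with respect to $\Mod_\mu$. If one tower is obtained from another by uniting two consecutive pieces, then they determine the same component.
\end{lm}

\begin{proof}
We use the moduli space of multi-scale $k$-differentials \cite{CMZ}, which extends the construction of \cite{BCGGM} for $k=1$; see also \cite[Section 2]{CG}. It is a smooth orbifold compactification of the projectivized stratum with normal crossing boundary. Near a boundary point with $N$ levels and no horizontal nodes, plumbing provides $N-1$ smoothing parameters transverse to the boundary. When they tend to zero with fixed arguments, the surfaces and their horizontal directions converge to a welded surface, in which the two circles of directions at each node are glued by a prong-matching. Thus the real oriented blowup along the boundary carries a family of framed surfaces.

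Let $\widehat F(\varphi)$ be the space of points of this blowup together with a marking by $(S,P)$ under which the framing becomes $\varphi$. It covers a union of components of the blowup. Hence it is an orbifold with corners whose interior is $F(\varphi)$, and the two spaces have the same connected components.

Let $Z\subset\widehat F(\varphi)$ be the face where exactly the curves of the tower are pinched. The orders at the nodes are prescribed by $\varphi$, and the level structure is forced by (i). The part of the level graph above any level is connected and contains $Y_1$, whose differential is not a $k$-th power of an abelian differential by (ii). So the global $k$-residue condition \cite[Definition 1.4]{BCGGMk} is void.

Fix a section $\sigma$ representing $\varphi$. Over a point of $F(Y_i)$, choose a differential up to a positive factor, together with a homotopy class of homotopies from it to $\sigma|_{Y_i}$. These choices form a torsor under $\RR$. Changing the welding along a curve $x$ by $s\in\RR$ full twists changes the winding across $x$ by $\pm s\varphi(x)$. Since $\varphi(x)\neq0$, there is exactly one twist along each curve for which the chosen homotopies fit together. This defines a point of $Z$, and all points of $Z$ arise in this way.

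Therefore $Z$ is the image of an $\RR^N$-bundle over $\prod F(Y_i)$. By (iii) it is nonempty and connected, so it singles out a component of $F(\varphi)$. The last claim follows by turning on one smoothing parameter, which moves a point of $Z$ into the face of the coarser tower.
\end{proof}

\section{Marked strata in genus one}\label{sec:genusone}

In this section we verify condition (iii) for the tori that we will use. The argument is an instance of Zariski's method of pencils.

\begin{prop}\label{prop:torus}
Let $\Sigma$ be a framed surface of genus one whose weights $\alpha_1,\dots,\alpha_n$ are nonzero. If at least three of them are negative, then $F(\Sigma)$ is nonempty and connected.
\end{prop}

\begin{proof}
Let $V=\CC^n/\CC(1,\dots,1)$. The Teichm\"uller space of $\Sigma$ is the universal cover of the space of pairs $(\tau,u)\in\mathbb H\times V$ with $u_i-u_j\notin\ZZ+\tau\ZZ$ for $i\neq j$. By Abel's theorem, a differential with the given orders exists if and only if $\sum\alpha_iu_i=a+b\tau$ for some $a,b\in\kZ$. By the argument principle, $a$ and $b$ are up to sign the winding numbers of the sides of a fundamental domain containing the $u_i$. Hence $F(\Sigma)$ is the full preimage of one hypersurface $\sum\alpha_iu_i=a+b\tau$.

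Writing $u_i$ in the real basis $(1,\tau)$ trivializes this picture over $\mathbb H$, so we may fix $\tau=\sqrt{-1}$. We then have an affine hyperplane $E\subset V$ and the locally finite union $\calA$ of the hyperplanes $u_i-u_j\in\ZZ[\sqrt{-1}]$. As $n\geq4$, none of these is parallel to $E$, so $E\setminus\calA$ is nonempty and connected. It remains to show that $\pi_1(E\setminus\calA)\to\pi_1(V\setminus\calA)$ is surjective.

First, $E$ contains no codimension two intersection of hyperplanes of $\calA$. Indeed, such an intersection corresponds to a partition of the points with one triple or two pairs as its only nontrivial blocks. If it lies in $E$, then every block has total weight zero. This forces the weights to be of the form $(\alpha,-\alpha,\beta,-\beta)$, which is excluded.

Choose $w\in\ZZ^n$ with distinct entries and $\sum\alpha_iw_i=0$, and project along $w$. The codimension two intersections project to a union $\Delta$ of hyperplanes of $V/\CC w$, which is locally finite because $w$ is rational. Over the complement of $\Delta$, the space $V\setminus\calA$ is a fiber bundle whose fibers are lines minus a periodic set of points. By the previous paragraph, some fiber $\lambda$ lies in $E$.

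The image of $\pi_1(\lambda)$ is normal in the fundamental group of the bundle, and the latter surjects onto $\pi_1(V\setminus\calA)$. This image contains a meridian of every hyperplane of $\calA$. Since meridians normally generate $\pi_1(V\setminus\calA)$, the image is the whole group.
\end{proof}

\section{Graphs of curves with prescribed winding numbers}\label{sec:graphs}

In this section $\Sigma$ is a framed surface of genus $h$ with set of marked points $P$. We fix a subgroup $\Lambda\subset\kZ$ and a subset $J\subset\kZ\setminus\Lambda$. A nonseparating curve is an \emph{anchor} if its winding number is not in $\Lambda$. It is a \emph{$J$-curve} if its winding number lies in $J$ for some orientation. Thus $J$-curves are anchors.

Let $\calG_J(\Sigma)$ be the graph whose vertices are the $J$-curves and whose edges join compatible curves. Our goal is to prove that it is connected in two situations. Related graphs for framings and spin structures are studied in \cite{CS21,CS23,Ham}. We repeatedly use the idea of Putman \cite{Put} of checking connectivity on a generating set of a mapping class group.

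\subsection{Discs and splittings}
For $U\subset P$, a \emph{$U$-disc} is a disc containing $U$ and no other marked point.

\begin{lm}\label{lm:disc}
Fix $p_0\in U$. Any two $U$-discs are related by a sequence of moves of the following kind: push a point $p\in U\setminus\{p_0\}$ around a simple loop that meets the current disc $D$ in a single arc. We may prescribe this arc, and we may take the part of the loop outside $D$ from a generating set of $\pi_1(\Sigma\setminus(D\cup P))$.
\end{lm}

\begin{proof}
An isotopy of $\Sigma$ fixing $P\setminus U$ carries $D$ to any other $U$-disc $D'$, and we can arrange that it traces out a pure braid on $U$. After composing with an isotopy that drags $D$ around a loop, the strand of $p_0$ is constant. By the Birman exact sequence, $D'$ is then the image of $D$ under a product of pushes of points $p\neq p_0$.

Every loop based at $p$ is a product of loops inside $D$ and loops as in the statement. Hence $D'=f_1\cdots f_N(D)$, where each $f_i$ either preserves $D$ or is a move. Consecutive discs $f_1\cdots f_{i-1}(D)$ and $f_1\cdots f_i(D)$ are equal or related by a move.
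\end{proof}

Let $h\geq2$ and $P=P_1\sqcup P_2$. A \emph{splitting} is a decomposition $\Sigma=A\cup B$ along one curve, where $A$ has genus one and contains $P_1$, and $B$ contains $P_2$. A \emph{bridge} is a curve that meets each of $A$ and $B$ in a single nonseparating arc.

\begin{lm}\label{lm:bridge}
Let $u,v$ be compatible curves. Any two splittings with $u\subset A$ and $v\subset B$ are related by a sequence of twists $T_c^{\pm1}$, where each $c$ is a bridge of the current splitting disjoint from $u\cup v$. The same holds if $v$ is omitted.
\end{lm}

\begin{proof}
After cutting along $u$ and $v$, the side $A$ becomes a $U$-disc for $U=P_1\cup\{u^+,u^-\}$. Apply Lemma~\ref{lm:disc} with $p_0=u^-$. The group $\pi_1(B\setminus(v\cup P_2))$ is generated by simple loops that do not separate $B$, and we use these outside the disc.

A push equals $T_cT_{c'}^{-1}$, where $c$ and $c'$ are the two sides of the loop. If $p\in P_1$, choose the inner arc to separate $u^+$ from $u^-$. Then both $c$ and $c'$ are bridges. If $p=u^+$, choose it with all other points of $U$ on one side. Then one of $c,c'$ is a bridge and the other preserves the splitting.
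\end{proof}

\subsection{Anchors}

\begin{lm}\label{lm:anchors}
If $h\geq1$, then any two anchors are joined by a sequence of anchors in which consecutive ones are dual.
\end{lm}

\begin{proof}
The pure mapping class group is generated by the twists about a finite set $\calB$ of nonseparating curves that pairwise meet at most once; see \cite[Section 4.4]{FM} and \cite{Ger}. Every nonseparating curve lies in an image of $\calB$. Any two images are joined by a chain in which each set $\calB'$ is followed by $T_c^{\pm1}\calB'$ for some $c\in\calB'$.

Let $b\in\calB'$ be an anchor. If $c$ is an anchor, it belongs to both sets. Otherwise $T_c^{\pm1}b$ is an anchor by \eqref{eq:twist}, and it meets $b$ at most once. Hence any two anchors are joined by anchors in which consecutive ones meet at most once. Finally, two disjoint anchors $u,u'$ have a common dual curve $w$, and $w$ or $T_uw$ is an anchor.
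\end{proof}

\begin{lm}\label{lm:detour}
Suppose that $h\geq2$ and that some weight equals $-1$ or lies outside $\Lambda$. Let $u,u'$ be dual anchors. Then there is a curve $u''$, equal to $u$ or compatible with it, such that $\varphi(u'')=\varphi(u)$, the curves $u''$ and $u'$ are dual, and some anchor is disjoint from $u''\cup u'$.
\end{lm}

\begin{proof}
Let $W$ be the complement of the handle spanned by $u$ and $u'$. If $W$ contains an anchor, take $u''=u$. By (W1) this happens whenever some weight lies outside $\Lambda$. In the remaining case $\Lambda$ contains $\ZZ$ and all the weights. Then $\varphi$ induces a homomorphism $H_1(\Sigma,\ZZ)\to\kZ/\Lambda$ that vanishes on $H_1(W,\ZZ)$.

By (W3) and (W1), there is a nonseparating curve $c\subset W$ with $\varphi(c)=-1$. Let $u''$ be the band sum of $u$ and $c$ as in (W2), along an arc that misses $u'$. It is compatible with $u$ and dual to $u'$, and $\varphi(u'')=\varphi(u)$.

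Choose $c'\in H_1(W,\ZZ)$ with $\langle c,c'\rangle=\langle u,u'\rangle$. The class $c'-u'$ is orthogonal to $u''$ and $u'$, and the homomorphism does not vanish on it. So the complement of $u''\cup u'$ contains an anchor.
\end{proof}

We call a set of marked points \emph{sufficient} if, for every $t\in\kZ\setminus\Lambda$, the set $J\cup-J$ meets every coset in $\kZ$ of the subgroup generated by $t$ and the weights of these points.

\begin{lm}\label{lm:adjust}
Let $W$ be $\Sigma$ or a subsurface with connected boundary. If $W$ contains an anchor $u$ and a sufficient set, then it contains a $J$-curve. Given a nonseparating arc $a$ of $W$ disjoint from $u$, we can choose the $J$-curve to meet $a$ exactly once.
\end{lm}

\begin{proof}
Take a curve $b\subset W$ that meets each of $u$ and $a$ once. First twist it about $u$. Then push marked points around loops in $W\setminus a$ that meet it once. By \eqref{eq:twist} and (W1), this adds to $\varphi(b)$ any integral combination of $\varphi(u)$ and the weights.
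\end{proof}

\subsection{Connectivity using marked points}

\begin{prop}\label{prop:twosets}
Suppose that $h\geq2$, that $P=P_1\sqcup P_2$ with both sets sufficient, and that some weight equals $-1$ or lies outside $\Lambda$. Then any two vertices of $\calG_J(\Sigma)$ are joined by a path.
\end{prop}

\begin{proof}
By a \emph{class} we mean a connected component of $\calG_J(\Sigma)$. Lemmas~\ref{lm:detour} and~\ref{lm:adjust} show that dual $J$-curves lie in the same class.

Let $u,v$ be compatible anchors, and take a splitting with $u\subset A$ and $v\subset B$. Both sides contain $J$-curves by Lemma~\ref{lm:adjust}, and those in $A$ are compatible with those in $B$. So all of them lie in one class.

Let $c$ be a bridge disjoint from $u\cup v$ and let $T=T_c^{\pm1}$. By Lemma~\ref{lm:adjust} there are $J$-curves $x\subset T(A)$ and $z\subset B$, each meeting $c$ once. The curve $T^{-1}x$ lies in $A$, so it is disjoint from $z$, and it meets $c$ once. Hence $x$ and $z$ are dual, and the two splittings give the same class. By Lemma~\ref{lm:bridge}, this class depends only on $u$ and $v$. We denote it by $[u,v]$.

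If $v,v'$ are dual anchors in $\Sigma_u$, then some splitting has $u\subset A$ and $v\cup v'\subset B$. Thus $[u,v]=[u,v']$. By Lemma~\ref{lm:anchors} applied to $\Sigma_u$, the class $f(u)=[u,v]$ does not depend on $v$. Taking $v$ to be a $J$-curve, we see that $f(u)$ contains every $J$-curve compatible with $u$.

For compatible anchors $u,v$, a $J$-curve in $A$ lies in both $[u,v]$ and $f(v)$. Hence $f(u)=f(v)$. Every anchor has a dual anchor. So by Lemmas~\ref{lm:anchors} and~\ref{lm:detour}, every anchor is compatible with another one, and any two anchors are joined by a sequence of anchors in which consecutive ones are compatible. Therefore $f$ is constant, and its value contains all $J$-curves.
\end{proof}

\subsection{Connectivity in genus at least three}
Cutting along a curve of winding number zero creates two points of weight $-1$. This lets us drop the assumptions on the marked points.

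\begin{prop}\label{prop:genus3}
Suppose that $\ZZ\subset\Lambda$, that a single point of weight $-1$ would be sufficient, and that $\Sigma$ contains an anchor. If $h\geq2$, then $\calG_J(\Sigma)$ is nonempty. If $h\geq3$, then it is connected.
\end{prop}

\begin{proof}
If an anchor is disjoint from a handle, we can cut along a curve of winding number zero in the handle and apply Lemma~\ref{lm:adjust}. This proves the first claim. For $h\geq3$, the same argument with a second handle shows that if a handle $H$ is disjoint from an anchor, then it is disjoint from a $J$-curve.

For such an $H$, choose a nonseparating curve $c\subset H$ with $\varphi(c)=0$. Proposition~\ref{prop:twosets} applies to $\Sigma_c$ with $P_1=\{c^+\}$. So all $J$-curves compatible with $c$ lie in one class. This class contains the $J$-curves disjoint from $H$, and we denote it by $\langle H\rangle$. We have the following rule:
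\begin{itemize}
\item[$(*)$] If two disjoint handles $H,H'$ are disjoint from a common anchor, then $\langle H\rangle=\langle H'\rangle$.
\end{itemize}
Indeed, cut along curves of winding number zero in $H$ and $H'$. Lemma~\ref{lm:adjust} then gives a $J$-curve compatible with both.

Fix an anchor $u$. We claim that $\langle H\rangle$ is the same for all handles $H\subset\Sigma_u$. Any two nonseparating curves of $\Sigma_u$ are joined by a sequence of dual curves, and dual curves span a handle. So by Lemma~\ref{lm:bridge} with $P_1=\emptyset$, it suffices to compare a handle $H_1\subset\Sigma_u$ with $T(H_1)$, where $T=T_c^{\pm1}$ for a bridge $c\subset\Sigma_u$.

The curve $c$ is a band sum of nonseparating curves $a_1\subset H_1$ and $a_2\subset\Sigma_u\setminus H_1$. Choose a curve $b_2\subset\Sigma_u\setminus H_1$ dual to $a_2$ and $c$. The weight of $u^+$ is not in $\Lambda$, so by (W1) we may assume that $b_2$ is an anchor. Let $H_2$ be the handle spanned by $a_2$ and $b_2$. A neighborhood of $H_1\cup c\cup b_2$ has genus two and connected boundary. Choose a handle $H_3\supset u$ in its complement in $\Sigma$.

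The anchor $b_2$ gives $\langle H_1\rangle=\langle H_3\rangle$ by $(*)$. If $T(H_2)$ contains an anchor, then also $\langle H_3\rangle=\langle T(H_1)\rangle$. Otherwise neither $a_2$ nor $Tb_2$ is an anchor. Then $c$ is an anchor by \eqref{eq:twist}, and so $a_1$ is an anchor by (W2). Since $a_1\subset T(H_1)$, we can apply $(*)$ with $a_1$ and then with $u$ to get
$$\langle H_3\rangle=\langle T(H_2)\rangle=\langle T(H_1)\rangle.$$
This proves the claim.

Two dual anchors are disjoint from a common handle. By Lemma~\ref{lm:anchors}, the class $\langle H\rangle$ is therefore independent of $u$ as well. Every $J$-curve is an anchor disjoint from some handle, so it lies in this class.
\end{proof}

\section{The canonical component}\label{sec:canonical}

In this section $k\geq2$, $g\geq3$, the pair $(k,\mu)$ is not exceptional, and $\varphi$ is a primitive $k$-framing of $(S,P)$ of type $\mu$. We prove the following result.

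\begin{thm}\label{thm:canonical}
One can assign to each such $\varphi$ a connected component $\calC(\varphi)$ of $F(\varphi)$ in such a way that $f(\calC(\varphi))=\calC(f_*\varphi)$ for all $f\in\Mod_\mu$.
\end{thm}

\subsection{Systems of curves}
Let $\ell\geq0$ be the sum of the absolute values of the weights of the poles in $P$. Let $q$ be the largest prime power dividing $k$, say a power of the prime $d$. We set
\begin{equation}\label{eq:J}
\Lambda=\tfrac dk\ZZ,\qquad J=\{\theta\in\kZ\setminus\Lambda:\ 0<\theta\leq 1/q\},
\end{equation}
with one modification. If $g=3$, $k\in\{3,6\}$ and all weights lie in $\frac43\ZZ$, we replace the element $\frac13$ of $J$ by $\frac23$. In this case $\ell\geq\frac43$, since we are not in (E2). Note that $q=2$ only for $k=2$, and $q=3$ only for $k\in\{3,6\}$.

A point of weight $-1$ is sufficient. Indeed, for $t\notin\Lambda$ the group generated by $t$ and $1$ contains $\frac1q\ZZ$. Each coset of $\frac1q\ZZ$ has elements $\theta\in(0,\frac1q]$ and $\theta-\frac1q$, and one of them is not in $\Lambda$ because $\frac1q\notin\Lambda$. The modification is harmless, as $\frac23\equiv\frac13$ modulo $\frac13\ZZ$.

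A \emph{$J$-system} is a tuple of disjoint oriented curves $x_1,\dots,x_m$ in $S$, with connected complement and with $\theta_i=\varphi(x_i)\in J$. The surface $S$ contains an anchor because $\varphi$ is primitive. For $m\geq1$ and $m<g$, the cut surface contains an anchor by (W1), because the weight of $x_1^+$ is not in $\Lambda$. By Proposition~\ref{prop:genus3}, every $J$-system with $m\leq g-2$ extends to one with $m=g-2$.

For a $J$-system $x_1,\dots,x_{g-2}$, put
$$\rho=\min\Bigl\{1,\ \ell+\sum_{i=1}^{g-2}(1-\theta_i)\Bigr\}.$$
We have $\rho\geq1-\theta_1$, and $\rho=1$ if $g\geq4$. A \emph{last curve} is an oriented nonseparating curve $x_{g-1}$ in the cut surface with $0<\theta_{g-1}=\varphi(x_{g-1})<\rho$. We then call $\mathbf x=(x_1,\dots,x_{g-1})$ a \emph{complete system}.

The surface $S_{\mathbf x}$ is a torus. Let $U$ consist of the poles in $P$ and the points $x_i^+$. Let $U'$ consist of the zeros in $P$ and the points $x_i^-$. The points of $U$ have negative weights, and the total weights of $U$ and $U'$ are $-L$ and $L$, where
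$$L=\ell+\sum_{i=1}^{g-1}(1-\theta_i)>1.$$
The next lemma contains the numerical facts that we need.

\begin{lm}\label{lm:numbers}
The following statements hold:
\begin{itemize}
\item[(i)] If $g=3$, then the positive generator $\eta_1$ of the group generated by $1+\theta_1$ and the weights of $P$ satisfies $\eta_1<\rho$.
\item[(ii)] Let $\eta$ be the positive generator of the group generated by the weights of $U'$. Let $p_0\in U$ be a point whose weight has the largest absolute value. Then $\eta<L-|\alpha_p|$ for all $p\in U\setminus\{p_0\}$.
\end{itemize}
\end{lm}

\begin{proof}
(i) The group contains $4-3(1+\theta_1)=1-3\theta_1$. If $\theta_1<\frac13$, then $\eta_1\leq1-3\theta_1<\rho$. If $\theta_1=\frac12$, then $k=2$ and $\ell>0$, so $\eta_1=\frac12<1=\rho$. If $\theta_1=\frac23$, then $\rho=1$ and the group contains $1$ and $\frac53$.

The remaining case is $\theta_1=\frac13$, where $k\in\{3,6\}$ and $\eta_1=\frac4{3N}$ for an integer $N$. The modification of $J$ rules out $N=1$. If $N=2$, then $\ell>0$ because we are not in (E2), so $\rho>\frac23=\eta_1$. If $N\geq3$, then $\eta_1<\frac23\leq\rho$.

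(ii) If $g=3$ and $\ell=0$, then $U=\{x_1^+,x_2^+\}$, and (i) gives
$$\eta\leq\eta_1<\rho=1-\theta_1\leq|\alpha_{p_0}|=L-|\alpha_p|.$$
Otherwise $U$ has at least three points, so $L-|\alpha_p|>L/2$. As $L\in\eta\ZZ$, it suffices to rule out $\eta=L$.

Suppose that $\eta=L$. Since $L>1$ and $1<1+\theta_i<2$, we get $1+\theta_i=L$ for all $i$. It follows that $g\theta_1=g-2+\ell$, and hence $\theta_1>\frac13$. If $\theta_1=\frac23$, then $g=3$ and $\ell=1$, whereas the modification requires $\ell\geq\frac43$. So $\theta_1=\frac12$ and $k=2$, and $(g,\ell)$ is $(4,0)$ or $(3,\frac12)$. All zeros then have weight in $\frac32\ZZ$, which is case (E1).
\end{proof}

\subsection{The component of a complete system}
Let $D\subset S_{\mathbf x}$ be a $U$-disc, so that $\varphi(\partial D)=1-L<0$. Cutting $S$ along $\mathbf x$ and $\partial D$ gives a sphere $D$ and a torus $S_{\mathbf x}\setminus D$. The sphere contains $x_1^+$, whose weight is not an integer. The torus has at least $g\geq3$ negative weights, namely those of the $x_i^-$ and the weight $-L$ of the new point. By Proposition~\ref{prop:torus}, the two pieces form a tower. We denote its component by $\calC(\mathbf x,D)$.

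An essential annulus $A\subset S_{\mathbf x}$ is \emph{good} if it contains $U$, misses $U'$, and both curves of $\partial A$ have negative winding number. These two numbers add up to $-L$. If $A$ is good and $D\subset A$, then $(A,S_{\mathbf x}\setminus A)$ and $(D,A\setminus D,S_{\mathbf x}\setminus A)$ are towers whose pieces have genus zero. Lemma~\ref{lm:tower} gives
\begin{equation}\label{eq:annulus}
\calC(\mathbf x,D)=\calC(A,S_{\mathbf x}\setminus A).
\end{equation}

\begin{prop}\label{prop:discs}
The component $\calC(\mathbf x,D)$ does not depend on $D$.
\end{prop}

\begin{proof}
Choose $p_0$ as in Lemma~\ref{lm:numbers}. By Lemma~\ref{lm:disc}, it suffices to compare $D$ with its image under a push of a point $p\neq p_0$ along a loop that avoids a smaller disc around $U\setminus\{p\}$. Collapse this smaller disc to a point $p'$. Let $-a$ and $-b$ be the weights of $p$ and $p'$, so that $a+b=L$ and $\eta<b$. Both $U$-discs are now neighborhoods of arcs from $p$ to $p'$. We show that all such arcs give the same component.

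By the standard surgery \cite{Hat}, any two such arcs are joined by a sequence in which consecutive arcs $e,e'$ have disjoint interiors. If $e\cup e'$ separates the torus, then it bounds a disc, and a third arc forms a nonseparating curve with each of $e$ and $e'$. So we may assume that $e\cup e'$ is nonseparating.

The boundary curves of an annular neighborhood of $e\cup e'$ have winding numbers $-t$ and $-(L-t)$, where we take $t\geq L-t$. We argue by induction on $\varepsilon=t-L\in\kZ$. If $\varepsilon<0$, then the annulus is good and \eqref{eq:annulus} applies.

Suppose that $\varepsilon\geq0$. Choose a third arc $e''$ that leaves $p'$ on the side of the boundary curve with winding number $-t$, and reaches $p$ from the other side. The three arcs form a graph whose complement is a disc, and any two of them form a nonseparating curve. For each of the three pairs, consider the boundary curve of its annular neighborhood on the side from which the remaining arc leaves $p'$. Let $-t,-t',-t''$ be the winding numbers of these curves for the pairs $(e,e')$, $(e,e'')$, $(e',e'')$. We claim that
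\begin{equation}\label{eq:triple}
t+t'+t''=a+2b.
\end{equation}

To see this, orient each cycle of the graph parallel to the chosen boundary curve, which then lies on its right. The three homology classes add up to zero. Move $p$ and $p'$ slightly off the graph, each into one of the three corners at its vertex. A thin neighborhood of the graph is now a handle, so by (W3) the winding numbers of the three cycles add up to zero. The point $p'$ lies on the right of exactly two cycles, and $p$ lies on the right of exactly one. Passing from a cycle to its boundary curve adds the weights of the points on its right, by \eqref{eq:coh}. This proves \eqref{eq:triple}.

Pushing a point of $U'$ around the core of the annulus $S_{\mathbf x}\setminus(e\cup e')$ fixes $e$ and $e'$. By (W1) it changes $t'$ by plus or minus the weight of this point. Since $\eta<b$, we can therefore choose $e''$ with $0<t'<b$. Then $e$ and $e''$ lie in a good annulus. By \eqref{eq:triple} we have $t''=b-\varepsilon-t'$, so $-\varepsilon<t''<L$. Hence the pair $(e',e'')$ has a smaller value of $\varepsilon$, and we conclude by induction.
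\end{proof}

We may thus write $\calC(\mathbf x)$ for this component. It depends only on the underlying set of curves.

\subsection{Independence of the system}

\begin{lm}\label{lm:last}
Every $J$-system $x_1,\dots,x_{g-2}$ has a last curve $y$, and the component $\calC(x_1,\dots,x_{g-2},y)$ does not depend on $y$.
\end{lm}

\begin{proof}
Let $\Sigma$ be the cut surface, which has genus two. We apply Section~\ref{sec:graphs} to $\Lambda'=\rho\ZZ$ and $J'=(0,\rho)\cap\kZ$. The $J'$-curves are exactly the last curves, and $J'$ meets every coset of a subgroup whose positive generator is less than $\rho$.

The set $P_1=\{x_1^+\}$ is sufficient, since $1-\theta_1\leq\rho$ and any $t\notin\rho\ZZ$ generate such a subgroup. The weights of the other marked points generate such a subgroup by themselves. For $g\geq4$ this is clear from the weight of $x_2^+$, and for $g=3$ it is Lemma~\ref{lm:numbers}~(i). So these points form a sufficient set $P_2$, and one of their weights is not in $\Lambda'$. By (W1), Lemma~\ref{lm:adjust} and Proposition~\ref{prop:twosets}, the graph $\calG_{J'}(\Sigma)$ is nonempty and connected.

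It remains to compare two compatible last curves $y,y'$. In the sphere $\Sigma_{y,y'}$, take a disc whose marked points are the poles in $P$, the $x_i^+$, $y^+$ and $y'^+$. In the torus $\Sigma_y$ this disc becomes an annulus with $-y'$ as one boundary curve. The annulus is good, since $0<\varphi(y')<1<L$. The same holds with $y$ and $y'$ exchanged, and the two annuli define the same tower in $S$. The claim follows from \eqref{eq:annulus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}]
By Lemma~\ref{lm:last}, each $J$-system of length $g-2$ determines a component, which does not depend on the order of the curves. We show by descending induction on $m$ that this component depends only on the first $m$ curves, and denote it by $\calC(x_1,\dots,x_m)$.

Let $m\leq g-3$. The surface cut along $x_1,\dots,x_m$ has genus at least three, so its graph of $J$-curves is connected by Proposition~\ref{prop:genus3}. It therefore suffices to show that
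$$\calC(x_1,\dots,x_m,x)=\calC(x_1,\dots,x_m,x')$$
when $x$ and $x'$ are compatible $J$-curves of the cut surface.

If $m\leq g-4$, both sides equal the component of any $J$-system of length $g-2$ extending $x_1,\dots,x_m,x,x'$. If $m=g-3$, then $x'$ is a last curve for $x_1,\dots,x_m,x$. This is clear for $g\geq4$, where $\rho=1$. For $g=3$ it amounts to $\varphi(x)+\varphi(x')<1+\ell$. That inequality holds because either $J\subset(0,\frac13]$, or $k=2$ and $\ell>0$, or $\ell\geq\frac43$. By symmetry, both sides equal the component of the complete system $(x_1,\dots,x_m,x,x')$.

For $m=0$ we obtain a component $\calC(\varphi)$ that depends on no choice of curves. Since $J$ depends only on $k$ and $\mu$, it is equivariant by Lemma~\ref{lm:tower}.
\end{proof}

\section{Classification of the components}\label{sec:proofs}

In this section we prove the results of the introduction. We need the following part of the classification over moduli space.

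\begin{thm}[{\cite[Theorem 1.1]{AA}}]\label{thm:AA}
Let $k\geq2$ and $g\geq3$. The strata in {\rm (E1)} have two primitive non-hyperelliptic components, and the strata with $k=3$ and $\mu=(12)$, $(8,4)$, $(4,4,4)$ have three. Every other stratum $\str$ has exactly one, unless $k$ is odd and all $m_i$ are even. In that case it has two, distinguished by the Arf invariant of the $k$-framing.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\calC(\varphi)$ is not hyperelliptic. The hyperelliptic locus in the Teichm\"uller space of the closed surface $S$ is a locally finite disjoint union of fixed sets of involutions. If $\calC(\varphi)$ were hyperelliptic, it would map into the fixed set of a single hyperelliptic involution $\iota$.

By \eqref{eq:twist}, the twist about any separating curve preserves $\varphi$. It therefore preserves $\calC(\varphi)$ and commutes with $\iota$. Thus $\iota$ preserves every handle of the closed surface. Each nonseparating curve is the only one common to two suitable handles, so $\iota$ preserves all nonseparating curves and is central. This is impossible for $g\geq3$.

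Now let $\calC'$ be any non-hyperelliptic component of $F(\varphi)$. By Theorem~\ref{thm:AA}, the components $\calC'$ and $\calC(\varphi)$ lie over the same component of $\str$. Hence $\calC'=f(\calC(\varphi))$ for some $f\in\Mod_\mu$. Both have framing $\varphi$, so $f_*\varphi=\varphi$. Theorem~\ref{thm:canonical} then gives $\calC'=\calC(\varphi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
The monodromy group of a component of $\str$ is the stabilizer of a component of $\calT(\mu)$ lying over it. By Theorem~\ref{thm:main}, this is the stabilizer of the framing. It is finitely generated because it is a quotient of the fundamental group of an algebraic orbifold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
We have to count the orbits of primitive $k$-framings under the kernel of $\Mod_\mu\to\Mod(S)$. This kernel is generated by pushes of marked points and by braids inside a disc containing $P$.

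Choose a geometric symplectic basis $\gamma_1,\dots,\gamma_{2g}$ outside this disc, and identify a framing with the vector $(k\varphi(\gamma_j))_j\in\ZZ^{2g}$. Braids inside the disc act trivially. The pushes of $p_i$ act by all translations in $m_i\ZZ^{2g}$. So the orbits correspond to the elements of $(\ZZ/r)^{2g}$. A framing is primitive if and only if no prime dividing $\gcd(r,k)$ divides all entries of its vector. The formula follows from the Chinese remainder theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Here $k\in\{2,3\}$, and each of these strata has $k$ primitive non-hyperelliptic components by Theorem~\ref{thm:AA}. It suffices to show that there are at most $k-1$ orbits of primitive $k$-framings under $\Mod_\mu$, for then some $F(\varphi)$ has components lying over two of them.

Apply the first claim of Proposition~\ref{prop:genus3} repeatedly with $\Lambda=\ZZ$ and $J=\{1/k\}$. We obtain disjoint curves $x_1,\dots,x_{g-1}$ of winding number $1/k$ with connected complement. In the remaining torus choose dual curves $x_g,y_g$ with $\varphi(x_g)=0$. By pushing $x_1^+$ along a loop parallel to $x_g$, we can arrange that $0\leq k\varphi(y_g)<k-1$.

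Complete these curves to a geometric symplectic basis $(x_i,y_i)$. Twisting about $x_i$, we can arrange that $\varphi(y_i)=0$ for $i<g$. Only $k-1$ possibilities remain for the winding numbers of the basis. Since $\Mod_\mu$ acts transitively on geometric symplectic bases, there are at most $k-1$ orbits.
\end{proof}

\end{document}
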